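\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\cc}{{\bar\chi}}
\newcommand{\Ct}{\tilde C}
\newcommand{\Lt}{\tilde L}
\newcommand{\Hyp}{H_m^+}
\newcommand{\rest}{\mathring p}
\newcommand{\eps}{\varepsilon}
\newcommand{\pR}{\boldsymbol{p}}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.}}%
{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}[Lem]{Corollary}

\begin{document}
\title{A Short Proof of the Spin-Statistics Theorem\\
for Anyons and Plektons in $d=2+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
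\maketitle

\begin{abstract}
We give a short proof of Mund's spin-statistics theorem for massive particles
with braid group statistics in three spacetime dimensions. Locality is applied
to vectors which are analytic for the boosts of one wedge, and the resulting
identity is evaluated at the momentum of a particle at rest. Given the charged
fields, the argument needs neither a mass gap nor a bound on the number of
particle types.
\end{abstract}

\section{Introduction}

In local relativistic quantum theory, the behaviour of a particle under
rotations is tied to its behaviour under exchange~\cite{SW}. Doplicher, Haag
and Roberts deduced this from properties of the observables, for charges
localizable in bounded regions~\cite{DHR}. A general massive charge can only
be localized in a space-like cone~\cite{BuF}, and for such charges the theorem
in four dimensions is due to Buchholz and Epstein~\cite{BuEp}. In three
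dimensions these charges may obey braid group statistics, and the particles
are then known as anyons or plektons. Their statistics phase $\omega$ need not
be a sign, their spin $s$ need not be a multiple of $\frac12$, and the theorem
takes the form
\begin{equation}\label{eqSpiSta}
e^{2\pi i s}=\omega .
\end{equation}
Mund~\cite{Mund} proved this relation for particles whose mass is positive,
isolated in its sector, and shared by finitely many particle types, all of
spin $s$. He also showed that the antiparticles have the same spin and
multiplicity.

Our purpose is to obtain both results by a much shorter argument. We keep the
framework of~\cite{Mund}. Within it, we can dispense with the isolation of the
mass and with the finiteness of the multiplicity.

The square of Eq.~\eqref{eqSpiSta} was known earlier under general
conditions~\cite{FredSum,FG}. The relation itself had been derived from
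modular covariance~\cite{FM,Longo}, as in the four-dimensional proofs
of~\cite{GL,Kuck}. However, the derivation of modular covariance for massive
plektons~\cite{MundCPT} builds on~\cite{Mund}. Modular covariance is automatic
for scalar representations of any multiplicity in four or more
dimensions~\cite{Mor}, and under a spectral condition of the kind met in
conformal theories~\cite{MNO}. Neither result covers massive particles of
fractional spin, and we know of no other proof under the hypotheses
of~\cite{Mund}.

The proof in~\cite{Mund} starts from a theorem of Buchholz and Epstein, which
continues the single particle two-point function into the complex mass shell.
The individual wave functions are then continued by means of a matrix
differential equation. The hardest step is to find their Lorentz
transformation law after continuation. It requires a cocycle
from~\cite{MundLoc} which cancels the branch points of the Wigner rotation.
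This leads to a single particle Bisognano-Wichmann property, and finally to
Eq.~\eqref{eqSpiSta}.

None of these steps occurs below. We average a field over the boosts of a
wedge with a Gaussian weight. The average stays localized in the wedge, and
the vector it creates is analytic for the boosts by construction. One
continuation in the boost parameter then turns the commutation relation into
an identity between spectral measures (Lemma~\ref{TwoPoint}). The identity
contains the rotation by $\pi$, which acts on a particle at rest as the number
$e^{i\pi s}$. At the rest momentum it therefore reads
\[
e^{i\pi s}\,|u|^2=\omega\,e^{-i\pi s}\,|v|^2 ,\qquad v\neq0,
\]
and this is Eq.~\eqref{eqSpiSta}.

Several ingredients are borrowed. The continuation of the boosts to $i\pi$
goes back to Bisognano and Wichmann~\cite{BiWi}; the form used here is
familiar from modular localization~\cite{BGL}. Gaussian averaging is a
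standard device of modular theory. From~\cite{BuEp,Mund} we take the use of
two regions related by a rotation by $\pi$, and the idea of finding the spin
of the antiparticles from the Pauli-Lubanski operator. Combining a rotation
with positivity is also the mechanism of Euclidean proofs for point-like
fields, see~\cite{Fro}. What we add is the observation that these tools
suffice once the identity is evaluated at rest. Apart from elementary
analysis, we rely only on the edge-of-the-wedge theorem and on the description
of the massive representations recalled in Section~\ref{SecAss}.

Section~\ref{SecAss} fixes the setting and states the results.
Section~\ref{SecTwoPoint} contains the identity for the two-point functions
and determines the spin of the antiparticles. The theorem is proved in
Section~\ref{SecSpiSta}.

\section{Framework, Assumptions and Results}\label{SecAss}

We list those hypotheses of~\cite[Section~2]{Mund} which we shall use. Their
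relation to the theory of observables is explained
in~\cite[Appendix~A]{Mund}.

\paragraph{States and Fields.}
Let $L$ be the proper orthochronous Lorentz group in $2+1$ dimensions, $\Lt$
its universal covering group, and $G=\RR^3\rtimes\Lt$. A sector $\chi$ and its
conjugate $\cc$ are described by Hilbert spaces $\calH_\chi$ and $\calH_\cc$.
Each carries a continuous unitary representation of $G$ with energy-momentum
spectrum in the closed forward light cone $\overline{V}_+$. We write $U$ for
the direct sum of the two representations, acting in
$\calH:=\calH_\chi\oplus\calH_\cc$. The spectral measure of the translations
is denoted by $E(\cdot)$, so that $U(x)=\int e^{ix\cdot p}\,E(dp)$. Scalar
products are antilinear in the first argument.

A field $F$ of charge $\chi$ maps the vacuum $\Omega$ to a vector
$F\Omega\in\calH_\chi$. It has an adjoint $F^\dagger$ of charge $\cc$, with
$F^\dagger\Omega\in\calH_\cc$.

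\paragraph{Localization.}
A space-like cone is a region $C=a+\RR^+\calO$, where $\calO$ is a double cone
whose closure is space-like to the origin. Its directions form a subset of the
hyperboloid $\{e: e\cdot e=-1\}$. A \emph{path of cones} $\Ct$ is a cone $C$
together with a lift of this subset to the universal covering of the
hyperboloid. On the covering we fix a continuous branch $\varphi$ of the polar
angle of $(e^1,e^2)$. The group $G$ acts on paths of cones, and the rotation
$r(\vartheta)\in\Lt$ increases $\varphi$ by $\vartheta$.

For each $\Ct$ there is a linear space $\calF(\Ct)$ of fields of charge $\chi$
localized in $\Ct$. The Reeh-Schlieder property holds in both sectors:
\begin{equation}\label{eqRS}
\calF(\Ct)\,\Omega\ \text{ is dense in }\calH_\chi,\qquad
\calF(\Ct)^\dagger\,\Omega\ \text{ is dense in }\calH_\cc .
\end{equation}

\paragraph{Covariance.}
Each $g\in G$ acts on the fields by a map $\alpha_g$ which takes $\calF(\Ct)$
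into $\calF(g\Ct)$ and satisfies
\begin{equation}\label{eqCov}
\alpha_g(F)\,\Omega=U(g)F\Omega,\qquad
\alpha_g(F)^\dagger\,\Omega=U(g)F^\dagger\Omega .
\end{equation}

\paragraph{Statistics.}
Let $C_1$ and $C_2$ be causally separated, and let $\Ct_1$ be reached from
$\Ct_2$ directly in the positive sense. In terms of the angles of their
interior directions, this means $0<\varphi_1-\varphi_2<2\pi$. Then for
$F_i\in\calF(\Ct_i)$,
\begin{equation}\label{eqCommut}
(F_2\Omega,F_1\Omega)=\omega\,(F_1^\dagger\Omega,F_2^\dagger\Omega),
\end{equation}
where $\omega$, of modulus one, is the statistics phase of $\chi$.

\paragraph{Massive Representations.}
Fix $m>0$. Let $\Hyp$ be the positive mass shell, $\mu$ its invariant measure,
and $\rest:=(m,0,0)$. The projection $E:=E(\Hyp)$ commutes with $U(G)$. We use
two standard facts~\cite{Var,Binegar,JN}.

First, a unitary representation of $G$ with spectrum in $\Hyp$ can be realized
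on wave functions $u\in L^2(\Hyp,\mu;\calN)$, with $\calN$ a Hilbert space, in
the form
\begin{equation}\label{eqWigner}
\big(U(a,\Lambda)u\big)(p)
=e^{ia\cdot p}\,e^{i\theta(\Lambda,p)S}\,u(\Lambda^{-1}p).
\end{equation}
Here the spin $S$ is a self-adjoint operator in $\calN$. The Wigner rotation
$\theta$ is real and continuous, and $\theta(r(\vartheta),p)=\vartheta$. We
realize $E\calH_\chi$ and $E\calH_\cc$ in this way, with spaces $\calN_\chi$
and $\calN_\cc$.

Second, the enveloping algebra of the real Lie algebra of $G$ contains a
quadratic element $w$, the Pauli-Lubanski scalar, which acts as $mS$ on the
smooth vectors of every representation~\eqref{eqWigner}. It is a real multiple
of $\epsilon^{\kappa\nu\rho}P_\kappa M_{\nu\rho}$.

\paragraph{Assumption on the Particle Spectrum.}
We require that the sector $\chi$ contain particles of mass $m>0$, and that
all of them have the same spin $s\in\RR$:
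\begin{itemize}
\item[(A)] $E\calH_\chi\neq\{0\}$, and $S=s\mathbf 1$ on $\calN_\chi$.
\end{itemize}
The assumptions (A1)--(A3) of~\cite{Mund} consist of (A) and two further
conditions: $m$ is isolated in the mass spectrum of $\chi$, and
$\dim\calN_\chi<\infty$. The mass gap retains its role when the fields are to
be constructed from the observables~\cite{BuF}, but it does not enter our
proof.

\paragraph{Results.}
Assuming (A), we show that $\cc$ contains particles of mass $m$, all of spin
$s$ (Proposition~\ref{AntiPart}), and that $e^{2\pi is}=\omega$
(Theorem~\ref{SpiSta}). The same computation gives
$\dim\calN_\cc=\dim\calN_\chi$ (Corollary~\ref{Mult}).

\section{Two-Point Functions and the Spin of the Antiparticles}
\label{SecTwoPoint}

Let $W:=\{x: x^1>|x^0|\}$, and let $\lambda(t)\in\Lt$ be the boosts preserving
this wedge,
\[
\lambda(t)x=(x^0\cosh t+x^1\sinh t,\;x^0\sinh t+x^1\cosh t,\;x^2).
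\]
We write $U(\lambda(t))=e^{itK}$ and $R:=U(r(\pi))$. Since
$r(\pi)\lambda(t)r(\pi)^{-1}=\lambda(-t)$, we have $RKR^{-1}=-K$.

Call $\Ct$ a \emph{right cone} if $C=a+\RR^+\calO$ with $a\in W$ and
$\overline{\calO}\subset W$, and if $|\varphi|<\pi/2$ on its directions. Such
a cone lies in $W$. We fix one right cone $\Ct_0$. The defining conditions are
open, so there is a neighbourhood $\calU$ of the identity in $G$ such that
$g\Ct_0$ is a right cone for all $g\in\calU$.

Let $\calK\subset\calH$ be the closed \emph{real} linear span of the vectors
$F\Omega\oplus F^\dagger\Omega$, with $F$ localized in some right cone. For a
test function $f$ on $G$ or on $\Lt$, we put $U(f):=\int f(g)U(g)\,dg$, using
the Haar measure of that group. The space $\calK$ has three properties.
\begin{itemize}
\item[(a)] $U(\lambda(t))\calK\subset\calK$ for $t\in\RR$, and
$U(x)\calK\subset\calK$ for $x\in W$.
\item[(b)] $U(f)(F\Omega\oplus F^\dagger\Omega)\in\calK$ if
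$F\in\calF(\Ct_0)$ and $f$ is real with support in $\calU$.
\item[(c)] $(\psi,R\phi)=\omega\,(R\phi^c,\psi^c)$ for all
$\psi\oplus\psi^c$ and $\phi\oplus\phi^c$ in $\calK$.
\end{itemize}
Properties (a) and (b) follow from Eq.~\eqref{eqCov}, because the
transformations involved produce right cones. For (c), let $\Ct$ and $\Ct'$ be
right cones. Then $\Ct_2:=\Ct$ lies in $W$, with
$|\varphi_2|<\pi/2$, while $\Ct_1:=r(\pi)\Ct'$ lies in $-W$, with
$|\varphi_1-\pi|<\pi/2$. So Eq.~\eqref{eqCommut} applies and gives (c) for the
generating vectors. Both sides of (c) are continuous and real bilinear, hence
it holds on $\calK$.

For $\tau>0$, to be chosen in Section~\ref{SecSpiSta}, we define
\begin{equation}\label{eqAB}
\begin{aligned}
A&:=e^{-\tau K^2}=\int\gamma(t)\,U(\lambda(t))\,dt,\\
B&:=e^{-\tau K^2-\pi K}=\int\gamma(t-i\pi)\,U(\lambda(t))\,dt,
\end{aligned}
\end{equation}
where $\gamma(t):=(4\pi\tau)^{-1/2}e^{-t^2/4\tau}$. These operators are
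bounded, self-adjoint and injective. They commute with $E$, and their ranges
consist of entire analytic vectors for $K$. As $\gamma$ is real, (a) implies
$A\calK\subset\calK$. For $0<\eps\le\infty$, let
\[
D_\eps:=\{p\in\Hyp: |\pR|<\eps\},\qquad E_\eps:=E(D_\eps).
\]

\begin{Lem}\label{TwoPoint}
For all $\psi\oplus\psi^c$ and $\phi\oplus\phi^c$ in $\calK$, and all
$0<\eps\le\infty$,
\begin{equation}\label{eqTwoPoint}
(B\psi,\,RE_\eps B\phi)=\omega\,(RE_\eps A\phi^c,\,A\psi^c).
\end{equation}
\end{Lem}
\begin{Proof}
Let $x\in W$, and let $u,v$ be entire analytic vectors for $K$. For real $z$,
the group law gives
\begin{equation}\label{eqStrip}
\int e^{i(\lambda(z)x)\cdot p}\,(u,E(dp)v)
=\big(e^{-i\bar zK}u,\;U(x)\,e^{-izK}v\big).
\end{equation}
The right hand side is entire in $z$. For $z=t+i\beta$, the imaginary part of
$\lambda(z)x$ is $\sin\beta\,(y^1,y^0,0)$, where $y=\lambda(t)x\in W$. This
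vector lies in $\overline V_+$ if $0\le\beta\le\pi$. By the spectrum
condition, the left hand side is therefore continuous on the strip
$0\le\beta\le\pi$ and analytic in its interior. Hence Eq.~\eqref{eqStrip}
holds on the whole strip. At $z=i\pi$ it becomes
\[
(u,U(jx)v)=(e^{-\pi K}u,\,U(x)\,e^{\pi K}v),\qquad
j:=\lambda(i\pi)=\mathrm{diag}(-1,-1,1).
\]
We take $u=R^{-1}B\psi$ and $v=B\phi$. Then $e^{-\pi K}u=R^{-1}A\psi$ and
$e^{\pi K}v=A\phi$, so that
\begin{equation}\label{eqWedge}
(B\psi,RU(jx)B\phi)=(A\psi,RU(x)A\phi)=\omega\,(RU(x)A\phi^c,A\psi^c).
\end{equation}
In the second step we applied (c) to $A(\psi\oplus\psi^c)$ and
$U(x)A(\phi\oplus\phi^c)$, which belong to $\calK$ by (a).

Let $\sigma:=-j$ be the reflection $p^2\mapsto-p^2$ of the last coordinate.
The two outer members of Eq.~\eqref{eqWedge} have the form
$\int e^{-ix\cdot p}\,\nu_k(dp)$, $k=1,2$, with the finite complex measures
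\[
\nu_1(\Delta):=(B\psi,RE(\sigma\Delta)B\phi),\qquad
\nu_2(\Delta):=\omega\,(RE(\Delta)A\phi^c,A\psi^c).
\]
Both measures are supported in $\overline V_+$. Thus the Fourier transform of
$\nu_1-\nu_2$ is the continuous boundary value of a function analytic in the
tube $\RR^3-iV_+$, and it vanishes on the open set $W$. By the
edge-of-the-wedge theorem such a function vanishes
identically~\cite[Theorem~2-17]{SW}. Hence $\nu_1=\nu_2$. Since
$\sigma D_\eps=D_\eps$, the claim follows.
\end{Proof}

\begin{Prop}[Spin of the Antiparticles]\label{AntiPart}
The space $E\calH_\cc$ is non-zero, and $S=s\mathbf 1$ on $\calN_\cc$.
\end{Prop}
\begin{Proof}
For $\eps=\infty$, Eq.~\eqref{eqTwoPoint} reads
$(\psi,BRB\,E\phi)=\omega\,(ARA\,E\phi^c,\psi^c)$. The operators $BRB$ and
$ARA$ are injective. By Eq.~\eqref{eqRS}, the vectors $\psi$ and $\psi^c$ run
through dense subsets of their sectors. Consequently,
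\begin{equation}\label{eqIff}
E\phi=0\iff E\phi^c=0\qquad\text{for }\ \phi\oplus\phi^c\in\calK .
\end{equation}
By (A) and Eq.~\eqref{eqRS}, $E\phi\neq0$ for some such vector. Hence
$E\calH_\cc\ne\{0\}$.

Now let $f\in C_c^\infty(G)$ be real with support in $\calU$. Put
$f':=(w-ms)f$, where $w$ acts as a right-invariant differential operator. Then
$f'$ is also real with support in $\calU$, and in both sectors
\[
E\,U(f')=m\,(S-s)\,E\,U(f).
\]
By (A), this bounded operator vanishes on $\calH_\chi$. By (b) and
Eq.~\eqref{eqIff}, it then annihilates $F^\dagger\Omega$ for every
$F\in\calF(\Ct_0)$, and so it vanishes on $\calH_\cc$. Thus $EU(f)\calH_\cc$
lies in the kernel of $S-s$. This kernel is closed. Letting $f$ run through an
approximate identity, we find that it contains $E\calH_\cc$.
\end{Proof}

\section{The Spin-Statistics Theorem}\label{SecSpiSta}

We now know that $U$ acts on $E\calH$ by Eq.~\eqref{eqWigner}, with
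$\calN=\calN_\chi\oplus\calN_\cc$ and $S=s\mathbf 1$. In particular,
$(Ru)(p)=e^{i\pi s}u(p^0,-\pR)$. If $u$ and $v$ are continuous wave functions,
it follows that
\begin{equation}\label{eqLimit}
\lim_{\eps\to0}\ \mu(D_\eps)^{-1}\,(u,RE_\eps v)
=e^{i\pi s}\,\langle u(\rest),v(\rest)\rangle ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the scalar product of $\calN$. We denote
the corresponding norm by $|\cdot|$. To take this limit in
Lemma~\ref{TwoPoint} we need continuous wave functions, and they are supplied
by an average over small Lorentz transformations.

\begin{Lem}\label{Rest}
Let $f\in C_c^\infty(\Lt)$. For every $\Psi\in\calH$, the wave functions
$EAU(f)\Psi$ and $EBU(f)\Psi$ are continuous. Their values at $\rest$ define
bounded linear maps $T_A,T_B:\calH\to\calN$. One can choose $\tau$, and a real
$f$ with support in $\calU$, such that $T_A$ does not vanish on $\calH_\cc$.
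\end{Lem}
\begin{Proof}
Summing $|f|$ over the fibres of $\Lt\to L$ gives a function $f_0\in C_c(L)$.
Let $u$ be a continuous wave function with compact support. Then $U(f)u$ is
continuous, and the Cauchy-Schwarz inequality gives
\[
\big|(U(f)u)(p)\big|\le\int_L f_0(\Lambda)\,|u(\Lambda^{-1}p)|\,d\Lambda
\le\|f_0\|_2\Big(\int_L|u(\Lambda^{-1}p)|^2\,d\Lambda\Big)^{1/2}=c\,\|u\| .
\]
The constant $c$ is independent of $u$ and $p$, because $L$ is unimodular and
acts transitively on $\Hyp$ with compact stabilizers. By density, $U(f)$ maps
$E\calH$ boundedly into the space of bounded continuous functions with the
supremum norm. The boosts act isometrically on that space. By
Eq.~\eqref{eqAB} and dominated convergence, $A$ and $B$ act boundedly on it.
This proves the first two statements.

For the last one, take $u\in E\calH_\cc$ continuous with compact support and
$u(\rest)\neq0$. Take $f\ge0$ with integral one. Then
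\[
T_Au=\iint\gamma(t)\,f(\Lambda)\,
\big(U(\lambda(t)\Lambda)u\big)(\rest)\;dt\,d\Lambda .
\]
The last factor is bounded and continuous in $(t,\Lambda)$. Hence $T_Au$ tends
to $u(\rest)\ne0$ as $\tau\to0$ and the support of $f$ shrinks to the
identity.
\end{Proof}

\begin{Thm}[Spin-Statistics Theorem]\label{SpiSta}
In the framework of Section~\ref{SecAss}, assumption {\rm(A)} implies
\[
e^{2\pi is}=\omega .
\]
In particular, this relation holds under the assumptions {\rm(A1)--(A3)}
of~\cite{Mund}.
\end{Thm}
\begin{Proof}
Choose $\tau$ and $f$ as in the last statement of Lemma~\ref{Rest}, and let
$F_1,F_2\in\calF(\Ct_0)$. By (b), Lemma~\ref{TwoPoint} applies to
\[
\phi\oplus\phi^c=U(f)(F_1\Omega\oplus F_1^\dagger\Omega),\qquad
\psi\oplus\psi^c=U(f)(F_2\Omega\oplus F_2^\dagger\Omega).
\]
Divide Eq.~\eqref{eqTwoPoint} by $\mu(D_\eps)$ and let $\eps\to0$. We use
Eq.~\eqref{eqLimit} on the left and its complex conjugate on the right, and
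obtain
\begin{equation}\label{eqRest}
e^{i\pi s}\,\langle T_BF_2\Omega,\,T_BF_1\Omega\rangle
=\omega\,e^{-i\pi s}\,
\langle T_AF_1^\dagger\Omega,\,T_AF_2^\dagger\Omega\rangle .
\end{equation}
By Lemma~\ref{Rest} and Eq.~\eqref{eqRS}, there is an $F\in\calF(\Ct_0)$ with
$T_AF^\dagger\Omega\ne0$. Setting $F_1=F_2=F$ gives
\[
\omega\,e^{-2\pi is}=\frac{|T_BF\Omega|^2}{|T_AF^\dagger\Omega|^2}\ \ge\ 0 .
\]
The left hand side has modulus one, so it equals one.
\end{Proof}

Eq.~\eqref{eqRest} also determines the number of antiparticle types.

\begin{Cor}[Particle-Antiparticle Symmetry]\label{Mult}
The spaces $\calN_\chi$ and $\calN_\cc$ have the same dimension. Hence the
representations of $G$ on $E\calH_\chi$ and $E\calH_\cc$ are unitarily
equivalent.
\end{Cor}
\begin{Proof}
On $E\calH=L^2(\Hyp,\mu)\otimes\calN$, the group acts on the first factor
only. Therefore $T_A$ and $T_B$ each have the form $\ell\otimes\mathbf 1$
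there, with $\ell$ a bounded linear functional. Both functionals are non-zero,
as the preceding proof shows. So $T_B$ maps $\calH_\chi$ onto $\calN_\chi$,
and $T_A$ maps $\calH_\cc$ onto $\calN_\cc$. By Eq.~\eqref{eqRS}, the vectors
$T_BF\Omega$ and $T_AF^\dagger\Omega$, $F\in\calF(\Ct_0)$, are dense in
$\calN_\chi$ and $\calN_\cc$, respectively. By the theorem, the phases in
Eq.~\eqref{eqRest} cancel. Thus $T_BF\Omega\mapsto T_AF^\dagger\Omega$ is well
defined and extends to an anti-unitary map from $\calN_\chi$ onto $\calN_\cc$.
The second statement now follows from Proposition~\ref{AntiPart}.
\end{Proof}

\end{document}
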